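# CountSketch and the median of three, without integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Larsen, Pagh and Tětek states that CountSketch with three rows and $s$ columns has mean squared error at most $\min\{3\|v\|_1^2/s^2,\ \|v\|_2^2/s\}$. We prove it by taking expectations in two elementary inequalities about three real numbers. The proof uses no tail probabilities and no integral inequalities. It lowers the constant $3$ to the optimal $3/2$. It also gives the second term with its stated constant $1$, which the original argument establishes only for a single row.

## 1. The theorem and previous work

CountSketch [1] stores a vector $v\in\mathbb R^d$ in $2t-1$ independent rows of $s$ counters. Each row uses hash functions $h:[d]\to[s]$ and $g:[d]\to\{\pm1\}$. Each function has uniform, pairwise independent values, and $g$ is independent of $h$. The row estimates $v_j$ by
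$$g(j)\sum_{k:\,h(k)=h(j)}g(k)v_k .$$
The final estimate $\hat v_j$ is the median of the row estimates.

**Theorem 1.** *With three rows,*
$$\mathbb E(\hat v_j-v_j)^2\le\min\left\{\frac{3\|v\|_1^2}{2s^2},\ \frac{\|v\|_2^2}{s}\right\}.$$

With $3$ in place of $3/2$, this is the main theorem of Larsen, Pagh and Tětek [2, Theorem 1].

### Previous proofs

Write $X$ for the error of one row and $Y$ for the error of the median.

**The $\ell_1$ term.** In [2] it is deduced from $\mathbb EY^2\le3(\mathbb E|X|)^2$, a case of a general moment bound [2, Theorem 5]. That bound is proved by a union bound on tails, the tail-integral formula, and an integral inequality for monotone functions. The same integral inequality is still used for this purpose in 2026 [3, Appendix B].

A shorter route, the simplest I know in the literature, comes from earlier work of Papadatos [4, Theorem 1]. He observes that the $k$-th power of the $k$-th largest of several nonnegative numbers is at most the sum of all products of $k$ of them, and then takes expectations. Applied to powers of the absolute errors, this yields [2, Theorem 5].

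**The $\ell_2$ term.** The bound $\|v\|_2^2/s$ is classical for one row, but [2] does not transfer it to the median. The natural known tools do not do so either:

- Both arguments above give only $3\|v\|_2^2/s$. Improving the constant in $\mathbb EY^2\le C(\mathbb E|X|)^2$ cannot close the gap, because $C\ge3/2$ (Section 3).
- Yang [5] proved that $\operatorname{Var}Y\le\operatorname{Var}X$. Papadatos [6] treats all order statistics, using Hoeffding's covariance identity. But the median can be biased, and these results do not control the term $(\mathbb EY)^2$ in the mean squared error.
- If $X$ is symmetric there is no bias, but pairwise independent signs do not make $X$ symmetric. For example, take $s=1$, $v=(1,1,1,0)$, $j=4$, and $g$ uniform on the sign vectors with product $1$. Then $X=3$ with probability $1/4$, and $X=-1$ otherwise.

### What is new

Section 2 proves both terms by pointwise algebra. The new ingredient is inequality (2) below, which gives the $\ell_2$ term, bias included, by completing a square. I know of no earlier proof of that term under the stated hypotheses. The argument does not need identically distributed rows.

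Inequality (1) is Papadatos's product trick with the signs retained, which saves the factor $2$. For the $\ell_1$ term alone, and for the higher moments in Section 4, the proof is much simpler than that of [2], but I claim only better constants over [4], not a simpler method.

## 2. The proof

Write $\operatorname{med}$ for the median and $u^+=\max\{u,0\}$.

**Lemma 2.** *For real $x,y,z$, put*
$$T=x\operatorname{med}(0,y,z)+y\operatorname{med}(x,0,z)+z\operatorname{med}(x,y,0).$$
*Then*
$$\operatorname{med}(x,y,z)^2\le (xy)^++(yz)^++(zx)^+,\tag{1}$$
$$3\operatorname{med}(x,y,z)^2\le (x+y+z)^2-2T.\tag{2}$$

*Proof.* Both inequalities are unchanged by permuting the variables or negating all three. So assume $x\le y\le z$ and $y\ge0$. The median is then $y$, and $y^2\le yz\le z^2$. This gives (1).

Also $T=xy+(y+z)x^+$, so
$$(x+y+z)^2-2T=\begin{cases}(x+z)^2+y^2+2yz&\text{if }x\le0,\\[2pt] (x-y)^2+z^2+2yz&\text{if }x\ge0.\end{cases}$$
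Both expressions are at least $3y^2$. ∎

**Corollary 3.** *Let $X_1,X_2,X_3$ be independent, with $\mathbb EX_i=0$, $\mathbb E|X_i|\le m$ and $\mathbb EX_i^2\le\sigma^2$. Their median $Y$ satisfies*
$$\mathbb EY^2\le\min\{\tfrac32m^2,\ \sigma^2\}.$$

*Proof.* Substitute $X_1,X_2,X_3$ in Lemma 2 and take expectations.

In (1), each product $X_iX_k$ has mean zero, so $\mathbb E(X_iX_k)^+=\frac12\mathbb E|X_iX_k|\le\frac12m^2$.

In (2), each term of $T$ is one $X_i$ times an integrable function of the other two variables, so $\mathbb ET=0$. Hence $3\,\mathbb EY^2\le\mathbb E(X_1+X_2+X_3)^2\le3\sigma^2$. ∎

**Proof of Theorem 1.** It remains to do the standard calculation for one row. Its error is
$$X=g(j)\sum_{k\ne j}g(k)\,v_k\,\mathbf 1[h(k)=h(j)].$$
Each indicator has mean $1/s$, so the triangle inequality gives $\mathbb E|X|\le\|v\|_1/s$. The signs are independent of $h$, and $\mathbb E[g(k)g(l)]=0$ for $k\ne l$. Therefore $\mathbb EX=0$ and
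$$\mathbb EX^2=\sum_{k\ne j}v_k^2/s\le\|v\|_2^2/s.$$
The error $\hat v_j-v_j$ is the median of three independent such variables, so Corollary 3 applies. ∎

This completes the proof of the main theorem. The remaining sections are complements.

## 3. Both constants are optimal

Let $v=(1,0,\dots,0)$ and $j=2$. A row error equals $1$ or $-1$ with probability $p=1/(2s)$ each, and is $0$ otherwise. The median is nonzero exactly when at least two rows have the same nonzero error. Thus
$$\mathbb E(\hat v_j-v_j)^2=2(3p^2-2p^3)=\frac3{2s^2}-\frac1{2s^3}.$$
Here $\|v\|_1=\|v\|_2=1$ and $\mathbb E|X|=1/s$. Letting $s\to\infty$ shows that $3/2$ cannot be replaced by a smaller absolute constant. Taking $s=1$ shows the same for the constant $1$.

This corrects the remark in [2] that the constant $3$ is asymptotically optimal. The factor $2$ arises because two colliding rows must also agree in sign.

## 4. The other theorems of Larsen, Pagh and Tětek

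For completeness, we derive the remaining theorems of [2], again without integrals. The next proposition is the general form of (1), and its method is that of [4]. Write $u^-=(-u)^+$.

**Proposition 4.** *Let $Y$ be the median of i.i.d. real random variables $X_1,\dots,X_{2t-1}$. For real $q>0$, put $a=\mathbb E(X_1^+)^q$ and $b=\mathbb E(X_1^-)^q$. Then for every integer $k$ with $1\le k\le t$,*
$$\binom tk\,\mathbb E|Y|^{kq}\le\binom{2t-1}{k}\,(a^k+b^k).$$

*Proof.* At least $t$ indices satisfy $X_i\ge Y$, and hence $X_i^+\ge Y^+$. Therefore
$$\binom tk(Y^+)^{kq}\le\sum_{\substack{I\subseteq[2t-1]\\|I|=k}}\ \prod_{i\in I}(X_i^+)^q.$$
By independence, the right side has mean $\binom{2t-1}{k}a^k$. Apply the same argument to the variables $-X_i$ and add. ∎

**The general moment bound.** Let $\mu=\mathbb EX_1$. Apply Proposition 4 to the variables $X_i-\mu$ with $k=t$, and use $a^t+b^t\le(a+b)^t$. This gives
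$$\mathbb E|Y-\mu|^{tq}\le\binom{2t-1}{t}\bigl(\mathbb E|X_1-\mu|^q\bigr)^t,\tag{3}$$
which is [2, Theorem 5], here for all real $q>0$. When $q=1$ we have $a=b$, so the right side of (3) may be divided by $2^{t-1}$.

**Higher moments of CountSketch.** Insert the one-row bounds of Section 2 into (3), with $q=1$ and $q=2$:
$$\mathbb E|\hat v_j-v_j|^t\le\binom{2t-1}{t}\frac{\|v\|_1^t}{s^t},\qquad \mathbb E(\hat v_j-v_j)^{2t}\le\binom{2t-1}{t}\frac{\|v\|_2^{2t}}{s^t}.$$
Since $\binom32=3$ and $\binom{2t-1}{t}\le2^{2t-1}$, these contain [2, Theorems 2 and 3].

**More than three rows.** For $t\ge2$, apply Proposition 4 to the row errors with $k=2$ and $q=1$. Since $a=b=\frac12\mathbb E|X|$ and $(\mathbb E|X|)^2\le\mathbb EX^2$,
$$\mathbb E(\hat v_j-v_j)^2\le\Bigl(2-\frac1t\Bigr)(\mathbb E|X|)^2\le2\min\left\{\frac{\|v\|_1^2}{s^2},\ \frac{\|v\|_2^2}{s}\right\}.$$
This is the bound announced in the abstract of [2] for all $t>1$, with a constant independent of $t$.

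**Inner products.** Sketch $v$ and $w$ with the same hash functions. The inner product of two corresponding rows estimates $\langle v,w\rangle$ with error
$$X=\sum_{k<l}g(k)g(l)\,(v_kw_l+v_lw_k)\,\mathbf 1[h(k)=h(l)].$$
As before, $\mathbb EX=0$ and $\mathbb E|X|\le m:=\|v\|_1\|w\|_1/s$. If $g$ is 4-wise independent, the products $g(k)g(l)$ with $k<l$ are orthonormal, so
$$\mathbb EX^2=\frac1s\sum_{k<l}(v_kw_l+v_lw_k)^2\le\sigma^2:=\frac{2\|v\|_2^2\|w\|_2^2}{s}.$$
Let $Y$ be the error of the median of the row estimates. With three rows, Corollary 3 gives $\mathbb EY^2\le\min\{\frac32m^2,\sigma^2\}$. With $2t-1$ rows, (3) gives $\mathbb E|Y|^t\le2^{2t-1}m^t$ and $\mathbb EY^{2t}\le2^{2t-1}\sigma^{2t}$. Since $2^{2t-1}\cdot2^t\le4^{2t-1}$, these imply every bound in [2, Theorem 4].
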